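\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\nDFA}{n_{\mathrm{D}}}

\title{On the state complexity of subword and superword\\ closures over two letters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karandikar, Niewerth and Schnoebelen proved that closing the language of an
$n$-state binary DFA under subwords, or under superwords, can require a DFA
with $2^{\Omega(n^{1/3})}$ states. We give a short proof that treats both
closures at once and yields the stronger bound $2^{\Omega(\sqrt n)}$. In a
separate argument we show that $2^{O(\sqrt n\log n)}$ states always suffice.
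\end{abstract}

\section{Introduction}

The state complexity of an operation on regular languages measures how much
larger an automaton for the result may have to be than an automaton for the
argument. This note is about two such operations. The \emph{downward closure}
$\down L$ consists of the words obtained from words of $L$ by deleting
letters, and the \emph{upward closure} $\up L$ of those obtained by inserting
letters. Both are regular whatever $L$ is~\cite{haines}.

Gruber, Holzer and Kutrib~\cite{ghk} showed that closing the language of an
$n$-state deterministic automaton (DFA) can cause a superpolynomial blowup.
For alphabets that grow with $n$, the worst case is now known to be
$2^{\Theta(n)}$ for both closures~\cite{okhotin,kns}. For three letters,
Okhotin~\cite{okhotin} obtained $2^{\Omega(\sqrt n)}$ lower bounds. For two
letters, H\'eam~\cite{heam} obtained such a bound for $\up L$.

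The case of $\down L$ over two letters remained open until Karandikar,
Niewerth and Schnoebelen~\cite[Theorem~4.1]{kns} proved a
$2^{\Omega(n^{1/3})}$ lower bound, valid for both closures. Their witnesses
are sets of words $(a^ib^{3k-i})^k$. Each closure is handled by its own pair
of lemmas: an inductive analysis of embeddings between products of the blocks
$a^ib^{3k-i}$, followed by a separation argument. We know of no later proof
or improvement for $\down L$.

\medskip
\noindent\emph{Our contribution.}
Section~\ref{sec-lower} proves their theorem, with $\sqrt n$ in place of
$n^{1/3}$. We choose witnesses for which the only embeddings that matter are
between words of equal length, and so are equalities. No analysis of
embeddings is then needed, and one argument serves both closures.
Section~\ref{sec-upper}, which plays no part in that proof, shows that the
exponent $1/2$ cannot be raised. Table~\ref{tab} compares the bounds.

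\begin{table}[htb]
\centering
\caption{Deterministic state complexity of closures for $|\Sigma|=2$.}
\label{tab}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Operation & Earlier lower bound & Section~\ref{sec-lower} & Section~\ref{sec-upper}\\
\midrule
$\down L$ & $2^{\Omega(n^{1/3})}$ \cite{kns} & $2^{\Omega(\sqrt n)}$ & $2^{O(\sqrt n\log n)}$\\
$\up L$ & $2^{\Omega(\sqrt n)}$ \cite{heam} & $2^{\Omega(\sqrt n)}$ & $2^{O(\sqrt n\log n)}$\\
\bottomrule
\end{tabular}
\end{table}

\noindent\emph{Related work.}
Our witnesses combine two known devices. Bachmeier, Luttenberger and
Schlund~\cite[Section~4]{bls} use the words of a fixed length in which some
letter occurs at two positions a prescribed distance apart, to show that
closures of context-free languages need large DFAs. That language has no small
DFA itself, so it does not give the theorem. Making a union deterministic by
announcing the chosen term in a unary prefix is a device from the
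coNP-hardness proof in~\cite[Section~7.2]{kns}, where it is also observed that
the upward closure hides the announcement. What we add is the combination of
the two, and the remark that the one-letter prefix $b$ hides the announcement
in the downward closure.

Section~\ref{sec-upper} starts from the monotonicity of the powerset
construction for closures, used in~\cite{kns,bls}. Its conclusion is analogous
to the $2^{\Theta(\sqrt n)}$ bound of Karhum\"aki and Okhotin~\cite{ko} for
determinizing automata whose accepted words all have the same length.

\section{Basic notions}

\paragraph*{Subwords and closures.}
Throughout, $\Sigma=\{a,b\}$, and $x[i]$ is the $i$th letter of a word $x$. We
write $x\subword y$ if deleting zero or more letters of $y$ gives $x$. Then $x$
is a \emph{subword} of $y$, and $y$ is a \emph{superword} of $x$. For
$L\subseteq\Sigma^*$, let
\[
\down L=\{x\mid \exists y\in L: x\subword y\},\qquad
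\up L=\{x\mid \exists y\in L: y\subword x\}.
\]

\paragraph*{State complexity.}
Let $\nDFA(L)$ be the least number of states of a complete DFA for $L$.
(Allowing incomplete DFAs changes it by at most one.) It is also the number of
distinct \emph{quotients} $x^{-1}L=\{y\mid xy\in L\}$. The \emph{deterministic
state complexity} of downward closure maps $n$ to the maximum of
$\nDFA(\down L)$ over all $L$ with $\nDFA(L)\le n$, and likewise for upward
closure.

\section{A lower bound for both closures in the 2-letter case}
\label{sec-lower}

\begin{theorem}[Lower bound for $|\Sigma|=2$]
\label{thm-main}
For each $k\ge1$ there is a finite language $L_k\subseteq\{a,b\}^*$ with
\[
\nDFA(L_k)\le 2(k+1)^2,\qquad
\nDFA(\down L_k)\ge 2^k,\qquad
\nDFA(\up L_k)\ge 2^k.
\]
Hence, over two letters, the deterministic state complexity of each closure is
in $2^{\Omega(\sqrt n)}$, and in particular in $2^{\Omega(n^{1/3})}$.
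\end{theorem}

\begin{proof}
Let
\[
L_k=\{\,a^i\,b\,u\,v \mid 1\le i\le k,\ \ u,v\in\Sigma^k,\ \ u[i]=v[i]=a\,\}.
\]
A DFA for $L_k$ counts the leading $a$'s with $k+1$ states. On reading $b$
after $a^i$, with $i\geq1$, it enters a chain of $2k+1$ states that reads
exactly $2k$ letters and requires the $i$th and the $(k+i)$th to be $a$. With a
sink, this makes $(k+1)+k(2k+1)+1\le 2(k+1)^2$ states.

For $i,j\ge0$ and words $w,w'$ of equal length,
\begin{equation}
\label{eq-rigid}
a^i\,b\,w\subword a^j\,b\,w' \iff i\le j \text{ and } w=w'.
\end{equation}
Indeed, an embedding sends the first $b$ on the left to the first $b$ on the
right or beyond. So $w\subword w'$, and comparing lengths gives $w=w'$ and
$i\le j$. The converse is clear.

Applying~\eqref{eq-rigid} to the words of $L_k$, we get for all
$u,v\in\Sigma^k$
\begin{equation}
\label{eq-meet}
b\,u\,v\in\down L_k
\iff \exists i:\ u[i]=v[i]=a
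\iff a^k\,b\,u\,v\in\up L_k .
\end{equation}
Taking $v=b^{i-1}a\,b^{k-i}$ turns the middle condition into $u[i]=a$. So the
state that a DFA for $\down L_k$ reaches on $b\,u$ determines every letter of
$u$, and so does the state that a DFA for $\up L_k$ reaches on $a^k\,b\,u$.
Each of these DFAs therefore has at least $2^k$ states.

For the last assertion, given $n\ge8$, take $k=\lfloor\sqrt{n/2}\rfloor-1$.
\end{proof}

\section{An upper bound for both closures in the 2-letter case}
\label{sec-upper}

Theorem~\ref{thm-main} is optimal up to a logarithmic factor in the exponent,
even if $L$ is given by a nondeterministic automaton (NFA).

\begin{proposition}[Upper bound for $|\Sigma|=2$]
\label{prop-upper}
If $L\subseteq\{a,b\}^*$ is recognized by an NFA with $n\ge1$ states and
$m=\lceil\sqrt n\,\rceil$, then $\nDFA(\down L)$ and $\nDFA(\up L)$ are at
most $(n+1)^{3m+3}$.
\end{proposition}

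Let the NFA have states $Q$, initial states $I$ and final states $F$. After
deleting useless states, we may assume that $|Q|\le n$ and that $F$ is
reachable from every state. Fix one of the two closures. For $P\subseteq Q$,
let $K_P$ be the closure of the language accepted from $P$, and put $K=K_I$.
Let $P\cdot x$ be the set of states reached from $P$ by some superword of $x$
in the downward case, and by some subword of $x$ in the upward case. Thus
$x\in K_P$ if and only if $P\cdot x$ meets $F$.

The superwords of $xy$ are the products of a superword of $x$ and a superword
of $y$, and likewise for subwords. Hence $P\cdot xy=(P\cdot x)\cdot y$ and
$x^{-1}K_P=K_{P\cdot x}$. Write $S(x)=I\cdot x$. Then $S(xy)\subseteq S(x)$ in
the downward case, and $S(x)\subseteq S(xy)$ in the upward case.

The next lemma says that the states lost or gained while reading $ab$ are
enough to determine a quotient.

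\begin{lemma}
\label{lem-diff}
Suppose that $x^{-1}K\ne\Sigma^*$, and let $D$ be the symmetric difference of
$S(x)$ and $S(xab)$.
\begin{enumerate}
\item In the downward case, $x^{-1}K=K_D$.
\item In the upward case, $(xab)^{-1}K=K_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here $D=S(x)\setminus S(xab)$, so $K_D\subseteq K_{S(x)}=x^{-1}K$. For the
other inclusion it suffices that every state of $S(x)$ be reachable from $D$,
possibly by an empty path. Suppose that $q_0\in S(x)$ is not. Then
$q_0\in S(xab)=S(x)\cdot ab$, so $q_0$ is reached by a superword of $ab$ from
some $q_1\in S(x)$, which is not reachable from $D$ either. Iterating, for
every $t$ we reach $q_0$ from $S(x)$ by a superword of $(ab)^t$. Since $F$ is
reachable from $q_0$, we get
$x^{-1}K\supseteq\down\bigl((ab)^*\bigr)=\Sigma^*$, a contradiction.

2. Here $D=S(xab)\setminus S(x)$, so $K_D\subseteq K_{S(xab)}=(xab)^{-1}K$.
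Conversely, take a path from $S(xab)$ to $F$, and let $q$ be its last state
that lies in $S(xab)$. No state of $S(x)$ is final, since
$x^{-1}K\ne\Sigma^*$. Every successor of a state of $S(x)$ lies in $S(xab)$,
since both letters are subwords of $ab$. Hence $q\notin S(x)$, that is,
$q\in D$. The label of the path thus has a suffix accepted from $D$, and so
the label and all its superwords belong to $K_D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Call a word \emph{plain} if it has length at most $n$ and at most $m$
occurrences of the factor $ab$. We claim that every quotient $R\ne\Sigma^*$ of
$K$ equals $z^{-1}K_D$ for a plain word $z$ and a set $D\subseteq Q$ with
$D=I$ or $|D|\le m$.

Let $w$ be a shortest word with $w^{-1}K=R$. The prefixes $x$ of $w$ give
pairwise distinct quotients, none equal to $\Sigma^*$. The sets $S(x)$
therefore form a strict chain, and $|w|\le n$. If $w$ is plain, take $z=w$ and
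$D=I$. Otherwise consider the last $m$ occurrences of $ab$ in $w$. They do not
overlap, so the $m$ sets $D$ that Lemma~\ref{lem-diff} attaches to them are
pairwise disjoint. One of these has size at most $n/m\le m$. Write
$w=x\,ab\,y$ for the corresponding occurrence. By the lemma, $R=z^{-1}K_D$
with $z=ab\,y$ in the downward case and $z=y$ in the upward case. Both words
are plain, which proves the claim.

A plain word belongs to $b^*(a^*b^*)^ma^*$, so it is determined by $2m+2$
exponents in $\{0,\ldots,n\}$. There are at most $(n+1)^m$ subsets of $Q$ of
size at most $m$. Thus the number of quotients of $K$ is at most
\[
1+\bigl((n+1)^m+1\bigr)(n+1)^{2m+2}\le(n+1)^{3m+3}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Over two letters, both closures have deterministic state complexity between
$2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$, and a single family of finite
languages gives both lower bounds. We do not know whether the logarithmic
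factor is necessary. The lower bound carries over to every larger alphabet.
The proof of the upper bound does not, since it counts words with few
alternations between $a$ and $b$.

\end{document}
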